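\documentclass[aps,preprint,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\csum{\mathop{{\sum}'}_{s}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\erfc{\operatorname{erfc}}
\renewcommand\Re{\operatorname{Re}}
\begin{document}

\title{Effective Potentials for All Virial Coefficients at Feshbach Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhaduri and Srivastava found that, on the repulsive side of a Feshbach
resonance, the quantum second virial coefficient takes the classical form
with an inverse square potential. We extend this mapping to the whole virial
series of the two-component Fermi gas at resonance. For every $N\ge3$, the
quantum $N$-body cluster integral equals a convergent classical integral over
the hyperradius, with temperature-independent inverse square potentials. The
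reason is an exact cancellation: the connected sum of $\cos s\theta$ over the
scaling exponents $s$ vanishes for $|\theta|<2\pi/N$. This also gives
infinitely many sum rules, and a formula by which the exponents below $S$
determine the cluster integral with an error exponentially small in $S$. For
two particles we obtain classical potentials that are exact at all
temperatures and scattering lengths, the attractive side requiring a uniform
background.
\end{abstract}

\pacs{03.75.Ss, 05.30.Fk, 03.65.Sq}
\maketitle

A Fermi gas at a broad Feshbach resonance has no interaction length scale,
and its virial coefficients are therefore pure numbers~\cite{ho}. Bhaduri and
Srivastava~\cite{bs} noticed that the second coefficient, on the repulsive
side, is reproduced by a classical $s$-wave integral with the potential
$\hbar^2/mr^2$, and they gave the first correction in the inverse scattering
length. The two-body argument was later revisited with the Langer
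correction~\cite{bms}. Classical potentials can be defined at higher orders
from the quantum Slater sums~\cite{ds}, but these depend on temperature.
Hyperspherical treatments of the third coefficient recover the classical
expression as $\hbar\to0$~\cite{larsen}. On the quantum side, the third
coefficient at resonance is known from the three-body scaling exponents, both
numerically~\cite{liu} and analytically~\cite{cw}. Extrapolation from a
finite set of trap levels was inconclusive for the fourth~\cite{rdb}, for
which Endo and Castin have conjectured a formula~\cite{ec}. Numerical values
reach the fifth order~\cite{num}. Here we show that the mapping onto
classical inverse square potentials is exact at every order $N\ge3$. We then
return to two particles, and remove the restriction to the vicinity of the
resonance.

To state the problem, set $\hbar=m=1$ and $\lambda=\sqrt{2\pi\beta}$, with
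$\beta$ the inverse temperature. The virial coefficients are polynomials in
the cluster integrals $b$, which appear in the fugacity expansion
\beq
\beta P\lambda^3=\sum b_{N_\uparrow N_\downarrow}\,
z_\uparrow^{N_\uparrow}z_\downarrow^{N_\downarrow}~.
\eeq
Fix $N=N_\uparrow+N_\downarrow$ labelled particles, and let $G$ be the group
of permutations that preserve spin. For a partition $\sigma$ of the particles
into $k$ blocks, let $G_\sigma\subset G$ be the subgroup preserving each
block, and put
\beq
A_\sigma=\frac1{|G_\sigma|}\sum_{g\in G_\sigma}\sgn(g)\,g~,\qquad
\mu_\sigma=(-1)^{k-1}(k-1)!~.
\eeq
Let $H_\sigma$ be the sum of the Hamiltonians of the blocks. It acts on the
range of $A_\sigma$, and has resonant contact interactions only between
opposite spins in the same block. The cluster integral is defined, as usual,
by the Ursell function~\cite{ku}:
\beq
b=\frac{\lambda^3}{{\cal V}\,|G|}\int d^{3N}x\sum_\sigma\mu_\sigma|G_\sigma|\,
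\langle x|e^{-\beta H_\sigma}A_\sigma|x\rangle\equiv N^{3/2}B~.
\label{ursell}
\eeq
The centre of mass gives the factor $N^{3/2}{\cal V}/\lambda^3$, with
${\cal V}$ the volume, so $B$ refers to the relative motion.

For this motion we take $\sum{\bf r}_i=0$ and $R^2=\sum r_i^2$. At resonance
the hyperradius $R$ separates from the angles~\cite{wc}. On reduced radial
functions,
\beq
H_\sigma=-\frac12\frac{\partial^2}{\partial R^2}
+\frac{\Lambda_\sigma-1/4}{2R^2}~,
\label{sep}
\eeq
where $\Lambda_\sigma$ is $-\Delta+(3N-5)^2/4$ on the unit sphere, subject to
the contact conditions of $\sigma$. Its eigenvalues are written $s^2$, and the
numbers $s$ are the scaling exponents. We define the connected sum
\beq
\csum f(s)=\frac1{|G|}\sum_\sigma\mu_\sigma|G_\sigma|\,
{\rm Tr}\left[f(\sqrt{\Lambda_\sigma})A_\sigma\right]~.
\label{conn}
\eeq
In one channel the diagonal of the radial density matrix is
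$(R/\beta)e^{-y}I_s(y)$, with $y=R^2/\beta$. Integrating
Eq.~(\ref{ursell}) first over the angles, we get
\beq
B=\frac12\int_0^\infty dy\,\csum e^{-y}I_s(y)~.
\label{quantum}
\eeq
If instead $R$ moves classically in the Langer-corrected potentials
$s^2/2R^2$, the result is
\beq
B_{cl}=\frac1\lambda\int_0^\infty dR\,\csum
\exp\left(-\frac{\beta s^2}{2R^2}\right)
=\frac12\int_0^\infty dy\,\csum\frac{e^{-s^2/2y}}{\sqrt{2\pi y}}~.
\label{classical}
\eeq
As in Ref.~\cite{bs}, the angular motion stays quantized. Two questions now
present themselves:\\
(a) The contribution of each $\sigma$ to Eqs.~(\ref{quantum}) and
(\ref{classical}) diverges with the volume. Do the connected integrals
converge, and is $B=B_{cl}$ for all $N\ge3$?\\
(b) For $N=2$, is there a temperature-independent potential that is exact at
finite scattering length, and on the attractive side?

We begin with (a), to which the answer is yes. Three ideas are borrowed. The
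constant term in the heat trace of a cone involves a regularized sum of
frequencies on its base~\cite{cone}. Inclusion and exclusion can remove all
local divergences of such a sum, as for many-body Casimir
energies~\cite{schaden}. Functions of an operator can be estimated from the
finite speed of its waves~\cite{cgt}. Throughout, constants may depend on $N$.

The Hamiltonian of a block is defined by the closure of the standard
zero-range energy form $q(\psi)=2\langle\psi,H\psi\rangle$~\cite{ft}. This
form is given on functions $\psi=\varphi+(1-\Delta)^{-1}\xi$, where
$\varphi\in W^1$ and $\xi\in W^{1/2}$ is a source on the contact planes
${\bf r}_i={\bf r}_j$. Here $W^\alpha$ denotes the $L^2$ Sobolev space, and
the form is continuous in these norms. Goto has proved, for equal masses and
all particle numbers (Ref.~\cite{goto}, Theorem 1.1 and its proof), that
\beq
q(\psi)\ge0~,\qquad
q(\psi)+\|\psi\|^2\ge\|\varphi\|_{W^1}^2+c\|\xi\|^2~,\quad c>0~.
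\label{goto}
\eeq
For $N\ge3$, the set $R=0$ and the intersections of two planes have
codimension at least three within a plane. Smooth sources that vanish near
these sets are therefore dense, and suffice to define the form. For such
sources, integration by parts gives the local expression
\beq
q(\psi)=\lim_{\delta\to0}\left[\int_{\rm outside}|\nabla\psi|^2
-\frac1\delta\int_{\rm surface}|\psi|^2\right]~,
\label{local}
\eeq
the integrals being taken outside and on tubes of radius $\delta$ around the
planes. The same description holds for $H_\sigma$, with the planes of
$\sigma$. (A product over two blocks may behave as $1/rr'$, where $r,r'$ are
the distances to two planes. A logarithmic cutoff in $r^2+r'^2$ removes their
intersection at arbitrarily small cost in energy.) Three properties follow.

(i) We have $\Lambda_\sigma\ge0$, since otherwise the operator (\ref{sep})
would be unbounded below. Functions vanishing near $R=0$ suffice to define
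$H_\sigma$, so the radial solution is the regular one, with $s\ge0$.

(ii) The number of exponents below $S$ is $O(S^{12N})$. Indeed, the planes
have codimension three, so $(1-\Delta)^{-1}$ maps square integrable sources
into $W^{1/4}$. Summing (\ref{goto}) over the blocks gives
$H_\sigma+1\ge c(1-\Delta)^{1/4}$. Apply this to a function of the angles
times fixed bump functions of $R$ and of the centre of mass. The result is
$\Lambda_\sigma+1\ge c(1-\Delta)^{1/4}$ on the sphere, of dimension $3N-4$,
and the count follows from the min-max principle.

(iii) For antisymmetric $u$, the wave $\cos(\theta\sqrt{\Lambda_\sigma})u$
stays within geodesic distance $|\theta|$ of the support of $u$. To see this,
note that the form $q_\sigma$ of $\Lambda_\sigma$ is of the type
(\ref{local}), plus a multiple of $\|u\|^2$. Thus
$\Re q_\sigma(e^fu,e^{-f}u)=q_\sigma(u)-\|u\nabla f\|^2$ for real, smooth,
$G_\sigma$-invariant $f$. This gives the Davies--Gaffney bound
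$|\langle u,e^{-\tau\Lambda_\sigma}v\rangle|\le e^{-D^2/4\tau}\|u\|\|v\|$ for
supports a distance $D$ apart. For a nonnegative operator that bound is
equivalent to unit propagation speed~\cite{cgt}. Since the form is local, a
wave confined to an open set feels only the contact conditions in that set.

We now prove the cancellation on which the mapping rests,
\beq
\csum\cos s\theta=0\qquad\mbox{for}\quad|\theta|<\frac{2\pi}{N}~,
\label{gap}
\eeq
in the sense of distributions. Its origin is that only closed paths which
link all the particles, by contact or by exchange, survive in the connected
sum. No such path on the unit sphere is shorter than $2\pi/N$.

Let $|\theta|\le\theta_1<2\pi/N$. Take a large integer $M$, and put
\beq
\epsilon=\theta_1/M~,\qquad
C_\sigma=\cos\left(\theta\sqrt{\Lambda_\sigma}/M\right)A_\sigma~.
\eeq
Cut the sphere into finitely many cells $Q$ of diameter at most $\epsilon^2$,
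and write $Q$ also for the projector onto a cell. Choose a configuration
$x_Q$ in each cell. Joining particles that are within $10\epsilon$ of each
other in $x_Q$ defines a partition $\rho_Q$ into clusters, each of diameter
at most $10N\epsilon$. With $\wedge$ denoting the common refinement of two
partitions, we claim that
\beq
C_\sigma Q=A_\sigma\,C_{\sigma\wedge\rho_Q}\,Q~.
\label{step}
\eeq
Let $u$ be supported in $Q$, and write $\sigma'=\sigma\wedge\rho_Q$. Let $O$
be the union of the balls of radius $3\epsilon$ about the points $gx_Q$,
$g\in G_{\sigma'}$. By (iii), the wave of $\Lambda_{\sigma'}$ that starts
from $A_{\sigma'}u$ stays inside $O$ for a time $\epsilon$. Particles of
different clusters do not touch in $O$, so the contact conditions of $\sigma$
and $\sigma'$ agree there. A permutation in $G_\sigma$ but not in
$G_{\sigma'}$ sends some particle to another cluster, and so maps $O$ to a
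set disjoint from $O$. Applying $A_\sigma$ to the wave therefore produces
disjoint signed copies of it. Together they solve the wave equation of
$\Lambda_\sigma$ with initial value $A_\sigma u$, which proves (\ref{step}).

Next, $\cos(\theta\sqrt{\Lambda_\sigma})A_\sigma=T_M(C_\sigma)A_\sigma$, where
$T_M$ is the Chebyshev polynomial of degree $M$. We treat each power
$0\le j\le M$ separately. Insert the cell projectors between the factors, and
use (\ref{step}) together with $C_\sigma A_\sigma=C_\sigma$. Writing
$\rho_i=\rho_{Q_i}$, we obtain
\begin{align}
&Q_0\Big[\sum_\sigma\mu_\sigma|G_\sigma|\,C_\sigma^jA_\sigma\Big]Q_0
\nonumber\\
&\quad=\sum_{g\in G}\sgn(g)\sum_{Q_1,\dots,Q_j}\;
\sum_{\sigma:\,g\in G_\sigma}\mu_\sigma\;
Q_0\,g\,Q_jC_{\sigma\wedge\rho_{j-1}}Q_{j-1}\cdots
Q_1C_{\sigma\wedge\rho_0}Q_0~.
\label{chain}
\end{align}
Fix $g$ and the cells. Let $\rho$ be the finest partition that splits neither
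a cycle of $g$ nor a block of any of $\rho_0,\dots,\rho_{j-1}$. There are two
cases.

Suppose first that $\rho$ has more than one block. Both the operator product
in (\ref{chain}) and the condition $g\in G_\sigma$ depend on $\sigma$ only
through $\nu=\sigma\wedge\rho$. Now $\mu_\sigma$ is the M\"obius function of
the lattice of partitions. Its sum over all $\sigma$ coarser than or equal to
$\nu$ therefore vanishes whenever $\nu$ has more than one block. Downward
induction on $\nu$, starting from $\nu=\rho$, gives
$\sum_{\sigma:\,\sigma\wedge\rho=\nu}\mu_\sigma=0$ for every $\nu$. Hence the
sum over $\sigma$ in (\ref{chain}) is zero.

Suppose next that $\rho$ is a single block, and that one of the products is
not zero. Write $x_i=x_{Q_i}$. By (iii), for each $i<j$ there is a permutation
$g_i$ preserving the blocks of $\rho_i$, such that $g_ix_i$ is within
$\epsilon+2\epsilon^2$ of $x_{i+1}$. Also $gx_j$ is within $2\epsilon^2$ of
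$x_0$. Join these pairs of points by geodesics, of total length
$\ell\le\theta_1+O(\epsilon)$, and run through them at speed $\ell$ in unit
time. The jumps $x_i\to g_ix_i$ and $x_j\to gx_j$ only relabel the particles.
The $N$ trajectories therefore close into at most $N$ loops in ordinary
space, of total duration $N$.

These loops cannot form two families more than $10N\epsilon$ apart. If they
did, each block of $\rho_i$ would lie within one family, so $g_i$ would not
change which labels belong to which family. This division of the labels would
be the same for all $i$, and would also be preserved by $g$. That contradicts
the assumption on $\rho$. We may thus connect all the loops by at most $N-1$
segments of length at most $10N\epsilon$. Running out and back along each
segment in a time $\epsilon$, we obtain a single closed curve $\gamma$ of
duration $L=N+O(\epsilon)$. Since $\sum{\bf r}_i=0$ and $\sum r_i^2=1$ along
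the geodesics,
\beq
\int\gamma=O(\epsilon)~,\qquad\int|\gamma|^2=1+O(\epsilon)~,\qquad
\int|\dot\gamma|^2=\ell^2+O(\epsilon)~.
\eeq
(Such a reduction to one closed tour is familiar from eigenvalue bounds on
graphs~\cite{kn}.) Wirtinger's inequality,
\beq
\int|\dot\gamma|^2\ge\left(\frac{2\pi}L\right)^2
\left[\int|\gamma|^2-\frac1L\Big|\int\gamma\Big|^2\right]~,
\eeq
now gives $\theta_1\ge2\pi/N-O(\epsilon)$, with a constant that depends only
on $N$. This is false for large $M$, and so every such product vanishes.

We conclude that, for large $M$, the operator
$\sum_\sigma\mu_\sigma|G_\sigma|\cos(\theta\sqrt{\Lambda_\sigma})A_\sigma$ has
a zero diagonal block in every cell, for all $|\theta|\le\theta_1$. Integrate
it against a smooth function of $\theta$ supported in this interval. The
result is of trace class by (ii), and its trace is zero. This proves
Eq.~(\ref{gap}).

To use this result, let $f(s)=\int F(\theta)\cos s\theta\,d\theta$, where $F$
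is even and smooth, and is integrable together with all its derivatives.
Choose a smooth even function $\eta$ that vanishes for $|\theta|\le\theta_1$
and equals one for $|\theta|\ge\theta_2$, with $\theta_1<\theta_2<2\pi/N$. By
(\ref{gap}), we may replace $F$ by $\eta F$ in the connected sum. Integrating
by parts $p=12N+4$ times and using (ii), we find
\beq
\Big|\csum f(s)\Big|\le{\rm const}\times\sum_{k=0}^p\int_{|\theta|>\theta_1}
|F^{(k)}(\theta)|\,d\theta~.
\label{est}
\eeq

We apply this first to
\beq
\Theta(t)=\csum e^{-st}~,\qquad\Re t>0~,
\eeq
for which $F=t/[\pi(t^2+\theta^2)]$. The product $\eta F$ is odd in $t$, and
analytic away from the rays $\pm i[\theta_1,\infty)$. The sum over $s$ formed
with $\eta F$ converges locally uniformly there. Since $\theta_1<2\pi/N$ is
arbitrary, $\Theta$ extends to an \emph{odd analytic} function in the plane
cut along $\pm i[2\pi/N,\infty)$.

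Consider now the convergence of the two integrals. Both connected sums,
$\sum'I_s(y)$ and $\sum'e^{-s^2/2y}$, are bounded as $y\to0$. In the classical
integrand of (\ref{classical}) we have $F=e^{-y\theta^2/2}/2\pi$, so by
(\ref{est}) it decays exponentially at large $y$. For the quantum integrand,
Schl\"afli's representation of $I_s$ gives
\beq
\csum I_s(y)=\frac1{2\pi i}\int_{\infty-i\pi}^{\infty+i\pi}
e^{y\cosh t}\,\Theta(t)\,dt~,
\eeq
along a path in $\Re t>0$. Take $0<\theta_1<\min(\pi/2,2\pi/N)$, and deform
the path into the polygon with vertices $c-i\pi$, $c-i\theta_1$,
$-i\theta_1$, $i\theta_1$, $c+i\theta_1$, $c+i\pi$. The side on the imaginary
axis contributes nothing, because the integrand is odd. On the rest of the
path $\Re\cosh t\le\cosh c\,\cos\theta_1$, which is less than one for small
$c>0$. The integrand of (\ref{quantum}) therefore decays exponentially too.

It remains to evaluate the integrals. For $s\ge0$ and $t>0$,
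\beq
\int_0^\infty dy\,e^{-y\cosh t}I_s(y)=\frac{e^{-st}}{\sinh t}~,\qquad
\int_0^\infty dy\,e^{-yt^2/2}\,\frac{e^{-s^2/2y}}{\sqrt{2\pi y}}
=\frac{e^{-st}}t~.
\eeq
The integrands are positive, so these may be summed over the exponents of
each $\sigma$. Inserting the factor $e^{-y(\cosh t-1)}$ in (\ref{quantum})
thus gives $\Theta(t)/(2\sinh t)$, and inserting $e^{-yt^2/2}$ in
(\ref{classical}) gives $\Theta(t)/2t$. Let $t\to0$, using dominated
convergence. Both limits equal $\Theta'(0)/2$. Restoring the units, we have
for all $N_\uparrow+N_\downarrow=N\ge3$ the exact mapping
\beq
\frac{b_{N_\uparrow N_\downarrow}}{N^{3/2}}
=\frac1\lambda\int_0^\infty dR\,\csum
\exp\left(-\beta\,\frac{\hbar^2s^2}{2mR^2}\right)
=-\frac12\lim_{t\to0^+}\csum s\,e^{-st}~.
\label{main}
\eeq
For $N=3$, the last member is equivalent to the regularized sums evaluated in
Refs.~\cite{liu,cw}.

Equation (\ref{gap}) has three further consequences. The first concerns a
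harmonic trap of frequency $\omega$. The relative levels there are
$(s+1+2n)\omega$, $n\ge0$~\cite{wc}. The trapped cluster coefficient,
normalized by the one-particle partition function, is therefore
\beq
B(t)=\frac{\Theta(t)}{2\sinh t}~,\qquad t=\beta\hbar\omega~.
\eeq
It is even and analytic in the strip $|{\rm Im}\,t|<2\pi/N$, so its expansion
in powers of $t^2$ converges for $\beta\hbar\omega<2\pi/N$. The relation
$b=N^{3/2}B(0)$, usually obtained from the local density
approximation~\cite{liu}, holds at every order. For the ideal gas,
$N_\downarrow=0$, one has
$B(t)=(-1)^{N-1}N^{-1}[\sinh(t/2)/\sinh(Nt/2)]^3$. This gives the familiar
$b=(-1)^{N-1}N^{-5/2}$, and has a pole at $t=2\pi i/N$. The angle in
(\ref{gap}) thus cannot be increased in general.

The second consequence is a family of sum rules. Let $f$ be an even entire
function of exponential type $\theta_0<2\pi/N$, with polynomial growth on the
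real axis. By the Paley--Wiener--Schwartz theorem, it is the Fourier transform
of a distribution supported in $[-\theta_0,\theta_0]$. The function $F$
belonging to $f(s)e^{-t|s|}$ is the convolution of this distribution with
$t/[\pi(t^2+\theta^2)]$. For $|\theta|>\theta_1>\theta_0$, it is
$O(t/\theta^2)$, and so are its derivatives. Hence (\ref{est}) gives
\beq
\lim_{t\to0^+}\csum f(s)\,e^{-st}=0~.
\label{rules}
\eeq
In particular, every even moment of the connected spectrum vanishes. When
$\sigma$ has more than one block, its exponents follow from the trap levels of
smaller systems. Equation (\ref{rules}) therefore constrains the $N$-body
exponents in terms of those of fewer particles.

The third consequence is that the limit $t\to0$ in (\ref{main}) can be
avoided. Fix $0<\theta_0<2\pi/N$, take $S\ge2$, and define
\beq
K(s)=\left[\frac{\sin(\theta_0\sqrt{s^2-S^2}/p)}
{\theta_0\sqrt{s^2-S^2}/p}\right]^p,\qquad
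w(s)=\frac{\int_s^\infty K}{\int_0^\infty K}~.
\eeq
The function $K$ is a window of Kaiser's type. It is even, entire, of
exponential type $\theta_0$, and nonnegative on the real axis. Thus
$f(s)=s[1-w(s)]$ is allowed in (\ref{rules}). Since $sw(s)=O(s^{2-p})$, the
sum of $sw(s)$ converges absolutely, and (\ref{main}) becomes
$B=-\frac12\sum'sw(s)$. The interval $0\le s\le1$ alone shows that
$\int_0^\infty K\ge cS^{-p}e^{\theta_0S}$. On the other hand, $K\le1$ for
$s\ge S$, and $K\le{\rm const}\times s^{-p}$ for $s\ge2S$. Using (ii) for the
exponents above $S$, we obtain
\beq
\frac{b_{N_\uparrow N_\downarrow}}{N^{3/2}}
=-\frac12\mathop{{\sum}'}_{s\le S}s\,w(s)
+O\!\left(S^{2p}e^{-\theta_0S}\right)~.
\label{finite}
\eeq
A finite part of the spectrum thus gives the cluster integral with
exponential accuracy, without extrapolation in the trap frequency.

We turn to question (b). Two opposite spins are the one case in which
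property (i) fails. At resonance their $s$-wave exponent changes from $1/2$ to
$-1/2$, and the classical potential, which contains only $s^2$, does not see
the change. The last member of (\ref{main}) still gives the correct value
$B=1/2$.

Away from resonance, take $k\cot\delta_0=-1/a+r_0k^2/2$ for all $k$, with
scattering length $a$ and effective range $r_0$. As in Ref.~\cite{bs}, we
keep only the scattering states. We have
$d\delta_0/dk=-\sum_j\kappa_j/(k^2+\kappa_j^2)$, where the $\kappa_j$ are the
roots of $r_0\kappa^2/2-\kappa+1/a=0$. For $\Re\kappa>0$,
\beq
\frac1\pi\int_0^\infty\frac{\kappa\,e^{-\beta k^2}dk}{k^2+\kappa^2}
=\frac12e^{\beta\kappa^2}\erfc(\kappa\sqrt\beta)
=\frac\beta{\sqrt2\lambda}\int_0^\infty
\frac{e^{-\beta u}\,du}{\sqrt{u+\kappa^2}}~.
\eeq
The Beth--Uhlenbeck formula therefore reads
\beq
B=\frac1\pi\int_0^\infty dk\,\frac{d\delta_0}{dk}e^{-\beta k^2}
=-\frac\beta{\sqrt2\lambda}\int_0^\infty du\,e^{-\beta u}X(u)~,\quad
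X(u)=\sum_j\frac{\sgn(\Re\kappa_j)}{\sqrt{u+\kappa_j^2}}~.
\label{bu}
\eeq
We ask when this equals, for all $\beta$, the classical $s$-wave integral of
Ref.~\cite{bs},
\beq
-\frac1{\sqrt2\lambda}\int_0^\infty dr\left(1-e^{-\beta V(r)}\right)~.
\label{swave}
\eeq
A negative part of $V$ would make (\ref{swave}) grow exponentially with
$\beta$, whereas (\ref{bu}) is bounded. So $V\ge0$, and (\ref{swave}) has the
form (\ref{bu}), with $X(u)$ replaced by the length of the set where $V>u$.
By uniqueness of the Laplace transform, $V$ exists if and only if $X$ is
nonincreasing. The inverse function of $X$, continued by zero, is then the
only nonincreasing $V$.

Since $X(0)=a$ and $X(\infty)=0$, there is no solution for $a<0$. Let $a>0$.
For $0\le r_0\le a/2$ the roots are positive, and $X$ decreases. For $r_0<0$
the roots have opposite signs, the negative one being larger in modulus, and
$X$ again decreases. For $r_0>a/2$ the roots are $|\kappa|e^{\pm i\phi}$, with
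$\cos^2\phi=a/2r_0$. Then $-X'=\Re(u+\kappa^2)^{-3/2}$, and the argument of
$u+\kappa^2$ falls from $2\phi$ to zero, so the condition is $3\phi\le\pi/2$.
Hence an exact $s$-wave potential exists if and only if
\beq
a>0~,\qquad r_0\le2a/3~.
\eeq
For zero range it is a shifted and truncated inverse square,
\beq
V(r)=\frac{\hbar^2}m\left(\frac1{r^2}-\frac1{a^2}\right)_+~,
\label{rep}
\eeq
where $x_+=\max(x,0)$. Expanding (\ref{bu}) in $\lambda/a$ gives
$B\simeq-\frac12(1-\sqrt2\lambda/\pi a)$, the final formula of
Ref.~\cite{bs}. The potential (\ref{rep}) reproduces both of these terms, and
all higher ones.

The attractive side does have a classical form if the integral is taken in
three dimensions. For $r_0=0$ and $a<0$, including $1/a\to0^-$,
\beq
b_{11}=\frac1{\lambda^3}\int d^3r\left(e^{-\beta V}-1+\beta V\right),\qquad
V(r)=\frac{\hbar^2}m\left(\frac{(3/2)^{2/3}}{r^2}-\frac1{a^2}\right)_+~.
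\label{att}
\eeq
The term $\beta V$ is supplied by a uniform background that cancels the mean
field, as in a plasma. To verify (\ref{att}), note that the region $V>u$ has
volume $2\pi(u+a^{-2})^{-3/2}$. The integral is then
\beq
\frac{2\pi\beta}{\lambda^3}\int_0^\infty
\frac{(1-e^{-\beta u})\,du}{(u+a^{-2})^{3/2}}
=\frac{2\beta}\lambda\int_0^\infty\frac{e^{-\beta u}\,du}{\sqrt{u+a^{-2}}}
=2^{3/2}B~,
\eeq
by an integration by parts and Eq.~(\ref{bu}).

In summary, the classical inverse square form found in Ref.~\cite{bs} for the
second virial coefficient holds exactly for every higher cluster integral of
the resonant Fermi gas, Eq.~(\ref{main}). For $N\ge3$ our result concerns the
equilibrium gas with equal masses, at resonance. The strengths $s^2$ of the
potentials must still be found from the quantum angular problem. We have not
computed new values of the virial coefficients, nor the constant in the error
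term of Eq.~(\ref{finite}). It would be useful to apply that formula to the
four- and five-body exponents~\cite{rdb}, with the sum rules (\ref{rules}) as
a test for missing levels.

\end{document}
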